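# Superdiffusive energy spreading by bouncing ball states in the driven stadium billiard

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the quantum stadium billiard under slow deformations of constant area, at high wave number $k$. We prove that the bouncing ball state with $m$ longitudinal half waves follows the moving walls for times of order $k^{1/2}/m^2$, in units where the Heisenberg time is of order one. As a consequence, the mean square energy change of an ensemble of eigenstates is at least $c\kappa^2k^{1/4}t^{3/2}$ for $1\le t\le ck^{1/2}$, where $\kappa$ is the dimensionless wall velocity. At any fixed $\kappa$ the random matrix law $2D(\kappa)t$ is therefore exceeded by a factor of order $k^{1/2}$ at least. The results concern the exact Schrödinger equation and hold for most initial shapes near any given stadium.

## I. INTRODUCTION

Random matrix theory predicts that the energy of a slowly driven chaotic system diffuses, with a constant $D$ that depends universally on a dimensionless velocity $\kappa$ [1]. Wisniacki and Vergini [2] tested this in the stadium billiard, using a truncated expansion of the Hamiltonian near $k=47$. At low velocities they found too much spreading. The excess disappeared when four bouncing ball states were deleted from the matrix, and they proposed that these states carry probability coherently across the spectrum. Their calculation leaves open the size of the effect at high energy, where bouncing ball states form a vanishing fraction of the spectrum.

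In the classical stadium, bouncing ball orbits produce logarithmic anomalies [3,4]. Later work on the quantum problem examined the matrix elements of the deformation [5] and the driving regimes of a linearized model [6]. Löck, Bäcker and Ketzmerick [7] predicted decay rates proportional to $m^2k^{-1/2}$ from a random wave model. That prediction fitted billiards with a corner at the end of the rectangle, but not their data for the stadium.

The rigorous results known to us concern fixed walls. Hassell [8] showed that almost every stadium fails to be quantum uniquely ergodic. Li and Zworski [9] recently constructed bouncing ball quasimodes with vanishing error, and concentrating eigenfunctions, for almost every stadium with elliptical wings. Their result holds along a subsequence and gives no rate.

Here we prove the transport mechanism proposed in [2] for the circular stadium with moving walls. We then show that its effect on energy spreading grows at least as a power of $k$. We take two ideas from [9]: correcting a rectangle mode by a resolvent, and making a shape parameter complex. Complex continuation is also a known tool for multistate Landau–Zener problems [10]. What is new is the continuation of the full driven propagator, a quantitative estimate at the junction of wall and arc, and the resulting $t^{3/2}$ bound.

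Section II fixes the model and recalls the random matrix prediction. Section III constructs long lived states at complex length. Section IV proves the two theorems, and Sec. V discusses their scope. The junction estimate is proved in the Appendix.

## II. ENERGY SPREADING IN A DRIVEN BILLIARD

We set $\hbar=1$, take the mass equal to $1/2$, and impose Dirichlet conditions. The quarter stadium of unit radius is
$$S_\ell=\{-\ell<x<1,\ 0<y<Y(x)\},$$
with $Y=1$ for $x\le0$ and $Y=\sqrt{1-x^2}$ for $x\ge0$. The driven billiard is $r(t)\,[S_{\ell(t)}+(\ell(t),0)]$, where $r\in C^2$, $r(0)=1$ and
$$\ell(t)=(\ell_0+\pi/4)\,r(t)^{-2}-\pi/4 .\tag{2.1}$$
Its area is constant. For $\ell_0=1$ this is the family of [2].

The initial shape $\ell_0$ ranges over an interval $I$ inside a fixed compact interval $\mathcal L\subset(0,\infty)$. Constants, including those implied by $\lesssim$ and $\asymp$, depend only on $\mathcal L$ unless stated otherwise. Throughout, $k$ is large and $h=k^{-1/2}$. We assume
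$$\int_0^t|\dot r|\,dt'\le h ,\tag{2.2}$$
which allows displacements of up to about $k^{1/2}$ wavelengths. Inertial effects are measured by
$$\iota=\sup_{[0,t]}|\dot r|+\int_0^t(|\ddot r|+\dot r^2)\,dt' .$$

Let $U(t)$ be the propagator, and let $E_\nu(t),\phi_\nu(t)$ be the eigenvalues and eigenfunctions of the instantaneous Hamiltonian $H(t)$. Consider the $\mathcal N$ initial eigenstates with $k\le E_\nu(0)^{1/2}\le k+\Delta$, where $\log k\le\Delta\le k/10$. Their energy spreading is the second moment of the transition kernel studied in [6]:
$$\delta E^2(t)=\frac1{\mathcal N}\sum_{\nu}\sum_\mu|\langle U(t)\phi_\nu(0),\phi_\mu(t)\rangle|^2\,\big(E_\mu(t)-E_\nu(0)\big)^2 .\tag{2.3}$$

Wilkinson's parameter is $\bar\rho^2\sigma\dot\ell$. Here $\bar\rho\asymp1$ is the level density and $\sigma$ is the root mean square matrix element of $\partial H/\partial\ell$ near the diagonal. The semiclassical wall formula gives $\sigma^2\asymp k^3$ [5]. For $\dot\ell\asymp V$ we therefore put $\kappa=k^{3/2}V$. After many avoided crossings, the random matrix prediction [1] is
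$$\delta E^2\simeq2Dt,\qquad D\asymp\max(\kappa^{3/2},\kappa^2).\tag{2.4}$$

Let $e_j(y)=\sqrt2\sin j\pi y$. The bouncing ball states of $S_\ell$ and their energies are
$$u_\ell=\sqrt{2/\ell}\;\sin\frac{m\pi(x+\ell)}{\ell}\;e_n(y)\,\mathbf 1_{x<0},\qquad E(\ell)=n^2\pi^2+\frac{m^2\pi^2}{\ell^2}.$$
We always take $k\le n\pi\le2k$. We write $u(t)$ for the normalized copy of $u_{\ell(t)}$ in the driven billiard, and $\mathcal E(t)=r(t)^{-2}E(\ell(t))$ for its energy.

## III. THE DEFORMED BILLIARD AT COMPLEX LENGTH

### A. Reduction to a fixed domain

Let $2b$ be the left end of $\mathcal L$. Choose $\beta\in C_c^\infty(-b,-b/2)$ with $\beta\ge0$ and $\int\beta=1$, and set
$$x_z(s)=s-(z-b)\int_s^\infty\beta,\qquad J=x_z'=1+(z-b)\beta .$$
For real $z\ge b$ this maps $S_b$ onto $S_z$. Transferring functions with the factor $J^{1/2}$ turns the Laplacian into
$$H_z=-\partial_sJ^{-2}\partial_s+\frac{J''}{2J^3}-\frac{5J'^2}{4J^4}-\partial_y^2 ,$$
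with domain $H^2\cap H^1_0(S_b)$.

In the driven billiard, the velocity field of these coordinates is a dilation plus a horizontal field that depends only on the horizontal coordinate. It is therefore a gradient $\nabla S$, with $|S|+|\nabla S|\lesssim|\dot r|$ and $|\partial_tS|\lesssim|\ddot r|+\dot r^2$.

Extracting the factor $e^{iS/2}$ from the wave function removes the first order terms from the transformed equation and leaves the potential $\frac12\partial_tS+\frac14|\nabla S|^2$. By Duhamel's formula, $U(t)$ then differs by $O(\iota)$ in operator norm from the propagator $U_0(t)$ of
$$i\partial_t\chi=r(t)^{-2}H_{\ell(t)}\chi .\tag{3.1}$$

### B. Complex length

The operator $H_z$, the energy $E(z)$ and the transferred state $u_z$ are holomorphic in $z$. Let $\operatorname{Re}z\ge b$ be bounded and $0\le\operatorname{Im}z\le2h$. Then $\operatorname{Im}J^{-2}\le0$, and the potential has imaginary part $O(h)$. Hence
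$$\operatorname{Im}\langle H_z\chi,\chi\rangle\le Ch\|\chi\|^2 .\tag{3.2}$$
For $mh\le1$ we also have $\|u_z\|\lesssim1$ and $\|\partial_zu_z\|\lesssim m$.

Now allow $0\le\operatorname{Im}\ell_0\le h$ in (2.1). The generators in (3.1) have a common domain, are $C^1$ in time and obey (3.2). By Kato's theorem [11], the propagator exists and satisfies
$$\|U_0(t,t')\|\le e^{Ch(t-t')} .\tag{3.3}$$
Duhamel's formula for two values of $\ell_0$ shows that $U_0$ is strongly holomorphic in $\ell_0$, and continuous up to the boundary of this strip.

### C. Dressed bouncing ball states

For $x\le0$ we expand functions in channels, $v=\sum_jv_j(x)e_j(y)$. The next lemma says that the cap reflects the nearly vertical channel almost like a Dirichlet wall.

**Lemma 1.** There is $c_0>0$ with the following property. Let $\operatorname{Re}z\ge b$ be bounded and $h/2\le\operatorname{Im}z\le2h$. Let $\zeta=n^2\pi^2+\lambda$, with
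$$\operatorname{Re}\lambda\ge0,\qquad h\le\operatorname{Im}\lambda\le1/h,\qquad|\lambda|\le c_0k ,$$
and put $p_j^2=\zeta-j^2\pi^2$. Suppose $v\in H^1$ solves $(\nabla^2+\zeta)v=0$ in the part $x>-b/2$ of the stadium and vanishes on the walls. Suppose also that, for $x<0$ and every $j\ne n$, $v_j(x)$ is a multiple of $\sin p_j(x+z)$. Then
$$|v_n(0)|\lesssim h\,|v_n'(0)| .$$

The proof is in the Appendix. We use the lemma to correct $u_z$.

**Lemma 2.** Let $T\ge h$ and suppose $\varepsilon=m\sqrt{hT}$ is smaller than a suitable constant. For $z$ as in Lemma 1 there is a holomorphic family $w_z=u_z+v_z$ in the domain of $H_z$ such that
$$(H_z-E(z))w_z=iv_z/T,\qquad\|v_z\|\lesssim\varepsilon .$$

*Proof.* Put $\gamma=1/T$ and $\zeta=E(z)+i\gamma$. We have $m^2h=\varepsilon^2\gamma$ and $mh\le\varepsilon$. Thus $\gamma/2\le\operatorname{Im}\zeta\le\gamma$, and $\zeta$ satisfies the hypotheses of Lemma 1. By (3.2) we can define
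$$w_z=-i\gamma(H_z-\zeta)^{-1}u_z ,$$
which is holomorphic and satisfies the stated equation.

The derivative of $u_z$ jumps at $x=0$, so
$$(H_z-E(z))u_z=\alpha\,\delta(x)e_n(y),\qquad|\alpha|\lesssim m .\tag{3.4}$$
Hence $v=v_z$ solves $(H_z-\zeta)v=-\alpha\,\delta(x)e_n$. Pairing with $v$ and using (3.2) gives
$$\gamma\|v\|^2\lesssim m\,|v_n(0)| .\tag{3.5}$$

In the rectangle, each channel of $v$ is a multiple of $J^{1/2}\sin p_j(x_z+z)$. In channel $n$ this gives
$$v_n'(0+)=\alpha+\Lambda_nv_n(0),\qquad\Lambda_n=p_n\cot p_nz .$$
Since $(p_nz)^2=m^2\pi^2+i\gamma z^2$, we have $|\operatorname{Im}p_nz|\gtrsim\gamma/|p_n|$. The inequality $|\cot\xi|\le1+1/|\operatorname{Im}\xi|$ then gives
$$h|\Lambda_n|\lesssim h\big(|p_n|+|p_n|^2/\gamma\big)\lesssim\varepsilon+h^{1/2}.$$

On $-b/2<x<0$, replace $v_n$ by the solution of its channel equation whose Cauchy data at $0$ are those from the right. Lemma 1 applies to the resulting function, so
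$$|v_n(0)|\lesssim hm+(\varepsilon+h^{1/2})|v_n(0)| .$$
Thus $|v_n(0)|\lesssim hm$, and (3.5) yields $\|v\|^2\lesssim m^2h/\gamma=\varepsilon^2$. ∎

## IV. COHERENT TRANSPORT AND ENERGY SPREADING

### A. Survival of bouncing ball states

**Theorem 1.** Assume (2.2) and let $\Theta=\int_0^t\mathcal E\,dt'$. Then
$$\frac1{|I|}\int_I\big\|U(t)u(0)-e^{-i\Theta}u(t)\big\|^2d\ell_0\ \lesssim\ m\sqrt{h\max(t,h)}+\frac h{|I|}+\iota .\tag{4.1}$$

For slow driving and $|I|\gg h$, the state thus follows the rectangle mode while $t\ll k^{1/2}/m^2$. For $m=1$ this is of order $k^{1/2}$ Heisenberg times. No lower bound on the velocity is needed.

*Proof.* Put $T=\max(t,h)$ and $\varepsilon=m\sqrt{hT}$. We may assume that $\varepsilon$ and $\iota$ are small, since the left side is at most $4$. By Sec. III A we may replace $U$ by $U_0$. With the bilinear pairing $(f,g)=\int fg$, define
$$\mathcal A(\ell_0)=e^{i\Theta}\big(u_{\ell(t)},\,U_0(t)u_{\ell_0}\big).$$

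This function is holomorphic for $0<\operatorname{Im}\ell_0<h$. It is bounded there, by (3.3) and because $|\operatorname{Im}\Theta|\lesssim m^2ht\le\varepsilon^2$. On the real axis, the squared norm to be estimated equals $2\operatorname{Re}(1-\mathcal A)$.

Take $\operatorname{Im}\ell_0=h$. Lemma 2 holds in discs of radius $h/4$ around the points $\ell(t')$. Cauchy's estimate gives $\|\partial_zw_z\|\lesssim m+\varepsilon/h\lesssim\varepsilon/h$ at those points. Moreover,
$$(i\partial_t-r^{-2}H_\ell)\,e^{-i\Theta}w_\ell=e^{-i\Theta}\big(i\dot\ell\,\partial_zw-ir^{-2}v/T\big).$$
By (2.2), the norm of the right side has time integral $O(\varepsilon)$. Duhamel's formula and (3.3) give
$$U_0(t)u_{\ell_0}=e^{-i\Theta}u_{\ell(t)}+O(\varepsilon).$$
Since $(u_z,u_z)=1$ by analytic continuation, $|1-\mathcal A|\lesssim\varepsilon$ on $I+ih$.

Apply Cauchy's theorem to the rectangle between $I$ and $I+ih$. The vertical sides contribute $O(h)$, so $|\int_I(1-\mathcal A)|\lesssim\varepsilon|I|+h$. ∎

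### B. Lower bound on the spreading

Although the area is fixed, the deformation shifts the bouncing ball energies by approximately
$$d=k^2\big(r(t)^{-2}-1\big).$$

**Theorem 2.** For each $p<1$ there is $c>0$ such that the following holds for large $k$. Assume (2.2), $\iota\le c$, $|I|\ge h/c$ and
$$T:=\max(t,\ h,\ 1/|d|)\le ck^{1/2}.$$
Then, for all $\ell_0$ in a subset of $I$ of measure at least $p|I|$,
$$\delta E^2(t)\ \ge\ c\,d^2\,k^{-3/4}\,T^{-1/2}.\tag{4.2}$$

*Proof.* Let $\Pi$ project onto the $\mathcal N$ initial eigenstates. Put $\tau=\pi/|d|$ and
$$A=e^{i\tau H(t)}U(t)-U(t)e^{i\tau H(0)} .$$
Computing the Hilbert–Schmidt norm in the two eigenbases gives
$$\|A\Pi\|_{\rm HS}^2\le\tau^2\,\mathcal N\,\delta E^2(t).\tag{4.3}$$
Weyl's law with Courant's remainder $O(k\log k)$ [12] gives $\mathcal N\lesssim k\Delta$.

We bound (4.3) from below by testing on the orthonormal states $u(0)$ with
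$$1\le m\le M=\lfloor c_1(hT)^{-1/2}\rfloor,\qquad k+\Delta/4\le n\pi\le k+3\Delta/4 .$$
The small constant $c_1$ is chosen below, and $c\le c_1^2$ ensures $M\ge1$. There are $\asymp M\Delta$ such states.

First we show that they lie almost entirely in the range of $\Pi$. Write $u=u(0)$, $u^\perp=(1-\Pi)u$ and $\chi=(H(0)-\mathcal E(0))^{-1}u^\perp$. The energy $\mathcal E(0)$ is at distance $\gtrsim k\Delta$ from the ends of the window, so
$$\|\chi\|+k^{-1}\|\nabla\chi\|\lesssim\|u^\perp\|/(k\Delta).$$
By (3.4) and the trace inequality,
$$\|u^\perp\|^2\lesssim m|\chi_n(0)|\lesssim m\,(\|\chi\|\,\|\nabla\chi\|)^{1/2}.$$
Hence $\|u^\perp\|\lesssim mh/\Delta=o(1)$.

Next define three errors:
$$f_1=\|U(t)u(0)-e^{-i\Theta}u(t)\|,$$
$$f_2=\|(e^{i\tau H(0)}-e^{i\tau\mathcal E(0)})u(0)\|,\qquad f_3=\|(e^{i\tau H(t)}-e^{i\tau\mathcal E(t)})u(t)\| .$$
With $f=2f_1+f_2+f_3$, the triangle inequality gives
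$$\|A\Pi u\|\ge\big|e^{i\tau\mathcal E(t)}-e^{i\tau\mathcal E(0)}\big|-f-o(1).$$
We have $|\mathcal E(t)-\mathcal E(0)|/|d|=(n\pi/k)^2+O(m^2/k^2)\in[0.99,1.22]$. The first term on the right is therefore at least $1.8$.

Theorem 1 controls $f_1$. Applied to fixed walls, for times $\tau$ and $\tau r(t)^{-2}$, it also controls $f_2$ and $f_3$. For $f_3$ we use that $\ell_0\mapsto\ell(t)$ is affine with slope close to one, and enlarge $\mathcal L$ slightly.

Since $\tau\le\pi T$, the mean of $f^2$ over $I$ and over the test states is $O(c_1+c)$. Choose $c_1$ and $c$ so that this mean is below $(1-p)/8$. By Markov's inequality there is a set of $\ell_0$, of measure at least $p|I|$, on which half of the test states have $f\le1/2$.

Each of those states has $\|A\Pi u\|\ge1$. Thus $\|A\Pi\|^2_{\rm HS}\gtrsim M\Delta$, and (4.3) gives $\delta E^2\gtrsim Md^2/k$. This is (4.2) after decreasing $c$. ∎

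### C. Comparison with random matrix theory

**Corollary.** Let $r^{-2}=1+Vt$, so that $\ell$ changes at a constant rate. Suppose $\kappa=k^{3/2}V$ satisfies $k^{-1/2}\le\kappa\le k^{1/2}$. For each $t$ with $1\le t\le ck^{1/2}$, and for $I$ and $\ell_0$ as in Theorem 2,
$$\delta E^2(t)\ge c\,\kappa^2k^{1/4}t^{3/2}.\tag{4.4}$$

*Proof.* We have $Vt\le h$, $\iota\lesssim V\le1/k$ and $d=\kappa k^{1/2}t\ge1$. Theorem 2 therefore applies with $T=t$. ∎

At $t=ck^{1/2}$, with $D$ as in (2.4), we obtain
$$\frac{\delta E^2(t)}{2Dt}\ \ge\ c'\,k^{1/2}\min(1,\kappa^{1/2})\ \ge\ c'k^{1/4}.\tag{4.5}$$
This covers both the Landau–Zener regime $\kappa\ll1$ and the Kubo regime $\kappa\gg1$. For fixed $\kappa$, no finite constant $D(\kappa)$ can describe the spreading uniformly in $k$.

Theorem 2 also covers the harmonic driving of [2]. Take $r^{-2}=1+k^{-1}\sin\omega t$, whose amplitude is of the order of a wavelength, and $Ck^{-1/2}\le\omega\le1$. At the first turning point $\delta E^2\ge c'k^{5/4}\omega^{1/2}$, whereas (2.4) gives a value of order $k\omega$.

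## V. FINAL REMARKS

The exponents in (4.4) have a simple origin. At time $t$, the states with $m\lesssim k^{1/4}t^{-1/2}$ still follow the walls. They form a fraction of order $k^{-3/4}t^{-1/2}$ of the spectrum, and each has moved by $d=\kappa k^{1/2}t$ in energy. Their weight tends to zero, so the bulk of the distribution may still obey random matrix theory, but they suffice to make the second moment anomalous. The corresponding classical fraction is only of order $1/(kt)$. The enhancement is a wave effect, caused by the strong reflection expressed in Lemma 1.

Three limitations should be stated.

1. We prove lower bounds only. The survival time $k^{1/2}/m^2$ has the scaling of the random wave formula in [7], but we do not prove that it is optimal.
2. The quantity (2.3) is the sum of the dispersion computed in [2] and the mean square shift of the individual expected energies. We bound the sum, which includes reversible transport. We obtain no bound on the dispersion alone, nor at complete periods, where $d=0$.
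3. A small set of initial lengths, which may depend on $k$ and on the protocol, is excluded. The interval $I$ can nevertheless be centered at any prescribed stadium and be as short as a constant times $k^{-1/2}$.

## APPENDIX: PROOF OF LEMMA 1

We combine multiplier identities for $\partial_x$ and $y\partial_y$, of the kind used for the stadium in [13], with a smoothing along the walls. The smoothing suppresses the channels of large longitudinal momentum, which would otherwise cost a factor $k^{1/2}$.

We abbreviate $v_j=v_j(0)$ and $v_j'=v_j'(0)$, and define
$$\mathcal D=|v_n'|^2+h^{-1}|v_n||v_n'|+|\lambda||v_n|^2,\qquad\mathcal M(R)=\int_{|x|<R}|v|^2 .$$
All constants below are uniform in $c_0\le1$.

### 1. Channel estimates

For $j\ne n$ we have $|p_j|^2\ge k$ and $v_j'=\Lambda_jv_j$, where $\Lambda_j=p_j\cot p_jz$.

For $j<n$ choose $\operatorname{Re}p_j>0$. Then $0<\operatorname{Im}p_j\lesssim1$ and $\operatorname{Im}(p_jz)\ge h\operatorname{Re}p_j/2\gtrsim1$. Thus $\cot p_jz$ stays in a compact subset of the lower half plane, and
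$$-\operatorname{Im}\Lambda_j\asymp|\Lambda_j|\asymp|p_j|,\qquad|\Lambda_j^2+p_j^2|=|p_j/\sin p_jz|^2\lesssim k .\tag{A1}$$

For $j>n$ we have $\Lambda_j=(j^2\pi^2-\zeta)^{1/2}+O(e^{-c|p_j|})$, so
$$\operatorname{Re}\Lambda_j\asymp|\Lambda_j|\asymp|p_j|,\qquad-\operatorname{Im}\Lambda_j\asymp\frac{\operatorname{Im}\lambda}{|p_j|}\lesssim1,\qquad|\Lambda_j^2+p_j^2|\lesssim1 .\tag{A2}$$
In both cases $|1+\delta\Lambda_j|\asymp1+\delta|p_j|$ for every $\delta>0$.

The imaginary part of Green's formula in the cap gives
$$\operatorname{Im}\lambda\int_{x>0}|v|^2+\sum_{j\ne n}(-\operatorname{Im}\Lambda_j)|v_j|^2\le|v_n||v_n'|\le h\mathcal D .\tag{A3}$$
In particular $\sum_{j<n}|p_j||v_j|^2\lesssim h\mathcal D$.

Let $R\le k^{-1/4}$. Then $R|\operatorname{Im}p_n|\le1$, and the explicit channel solutions give
$$\int_{-R<x<0}|v|^2\lesssim Rh^2\mathcal D+R|v_n|^2+R^3|v_n'|^2+\sum_{j>n}\frac{|v_j|^2}{|p_j|}.\tag{A4}$$
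Together with (A2), (A3) and $\operatorname{Im}\lambda\ge h$, this yields the crude bound
$$\mathcal M(k^{-1/4})\lesssim\mathcal D/h .\tag{A5}$$

Finally, let $0<\delta\le h$ and $d_j=\min(\delta,1/|p_j|)$. Rescaling the equation $v_j''+p_j^2v_j=0$ to an interval of length $d_j$ gives
$$d_j\big(|v_j|^2+d_j^2|v_j'|^2\big)\lesssim\int_{-\delta}^0|v_j(x)|^2dx .\tag{A6}$$
Note that $d_n=\delta$.

### 2. Reduction to a recursion

We shall prove that, for $R=\rho h$ with $16\le\rho\le k^{1/4}/8$,
$$\mathcal M(R/2)\le\rho^{12}h^3\mathcal D+C\rho^{-1/2}\mathcal M(8R).\tag{A7}$$

This implies the lemma. Fix $\rho_0\ge16$ with $C\rho_0^{-1/2}\le16^{-13}$. Iterate (A7) along $\rho=16^i\rho_0$ until $\rho>k^{1/4}/8$, and use (A5) at the last step. The result is
$$\mathcal M(\rho_0h/2)\lesssim h^3\mathcal D+k^{-13/4}\mathcal D/h\lesssim h^3\mathcal D .$$
By (A6) with $\delta=h$,
$$|v_n|^2\lesssim h^2\mathcal D\le h^2|v_n'|^2+h|v_n||v_n'|+c_0|v_n|^2 .$$
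For small $c_0$ this gives $|v_n|\lesssim h|v_n'|$.

To prove (A7) we may assume $\mathcal M(8R)=1$ and
$$\mathcal D\le\rho^{-12}h^{-3},\tag{A8}$$
since otherwise its first term suffices. The walls in $|x|<8R$ are $C^{1,1}$. Local elliptic estimates [14] on the scale $1/k$ therefore bound the $L^2$ norm of $\nabla^iv$ on $|x|<4R$ by $Ck^i$, for $i\le2$.

Below, $\|\cdot\|_L$ is the norm on $0<x<L$, and $\|g(x)\|$ is the norm on the vertical section at $x$.

### 3. Smoothing along the walls

Put $\delta=h\rho^{-9}$ and $\mu=\delta Rk=\rho^{-8}$. The vector field
$$Z=\partial_x+\theta(x)\,y\partial_y,\qquad\theta=Y'/Y,$$
is tangent to both walls. In the coordinates $(x,y/Y)$ it is simply $\partial_x$. Define $\psi$ for $x\ge0$ by
$$\psi+\delta Z\psi=v,\qquad\psi(0,y)=\sum_j\psi_je_j(y),$$
where
$$\psi_j=\frac{v_j}{1+\delta\Lambda_j}\quad(j\ne n),\qquad\psi_n=v_n-\delta v_n' .$$
The coefficients of $\psi_x(0)$ are then $\Lambda_j\psi_j$ for $j\ne n$, and $v_n'$ for $j=n$.

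Integration along $Z$ shows that any solution of $g+\delta Zg=G$ obeys
$$\|g\|_L\lesssim\delta^{1/2}\|g(0)\|+\|G\|_L,\qquad L\le4R .\tag{A9}$$
The operator $Y\partial_y$ commutes with $Z$. Using (A6) for the initial data, we obtain
$$\delta^{1/2}\|\partial_y^i\psi(0)\|+\|\partial_y^i\psi\|_{4R}\lesssim k^i,\qquad i=0,1,2 .\tag{A10}$$
The defining equation then shows that $\psi\in H^2$ on $0<x<4R$. It vanishes on both walls.

Let $f=(\nabla^2+\zeta)\psi$. Commuting $\nabla^2$ with $Z$ gives
$$f+\delta Zf=-\delta\big(2\theta'y\psi_{xy}+\theta''y\psi_y+2\theta\psi_{yy}\big).$$
Since $\theta(0)=0$ and $\theta'(0+)=-1$, the initial value is
$$f(0)=y\psi_y(0)+\sum_{j\ne n}(\Lambda_j^2+p_j^2)\psi_je_j+\lambda\psi_ne_n .$$
We also have $\delta\psi_{xy}=(v-\psi)_y-\delta\theta(y\psi_y)_y$ and $|\theta|\lesssim R$.

Put $E=\operatorname{Re}\zeta$ and $F=(\nabla^2+E)\psi$, and note that $\operatorname{Im}\zeta\le k\rho^{-2}$. Then (A1), (A2), (A9) and (A10) give, for $L\le4R$,
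$$\|F\|_L\lesssim k\rho^{-2}+\delta^{1/2}\big(k\|\psi(0)\|+\|\psi_y(0)\|\big)+\|(v-\psi)_y\|_L .\tag{A11}$$
In particular $\|F\|_{4R}\lesssim k$.

### 4. The horizontal multiplier

Define
$$N(x)=\|\psi(x)\|^2,\qquad K(x)=\|\psi_x(x)\|^2-\|\psi_y(x)\|^2+EN(x),$$
$$B(x)=|Y'|(1+Y'^2)\,|\psi_y(x,Y(x))|^2 .$$
Integrate by parts in $y$, using $\psi_x=-Y'\psi_y$ on the arc. With inner products taken on vertical sections,
$$\tfrac12N''=2\|\psi_x\|^2-K+\operatorname{Re}\langle F,\psi\rangle,\qquad K'=-B+2\operatorname{Re}\langle F,\psi_x\rangle .\tag{A12}$$

For $L\in\{R,2R\}$ take a smooth nonincreasing $\varphi$, equal to $1$ on $[0,L]$ and to $0$ beyond $2L$, with $|\varphi''|\lesssim L^{-2}$. Its primitive $\Phi(x)=\int_x^\infty\varphi$ satisfies $L-x\le\Phi\le2L\varphi$. From (A12),
$$2\!\int\!\varphi\|\psi_x\|^2+\!\int\!\Phi B+\operatorname{Re}\langle\psi_x(0),\psi(0)\rangle=\Phi(0)K(0)+\tfrac12\!\int\!\varphi''N+\operatorname{Re}\!\int\!\langle F,2\Phi\psi_x-\varphi\psi\rangle .$$

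The terms at $x=0$ are estimated by (A1)–(A3):
$$K(0)\lesssim\frac h\delta\,\mathcal D+\sum_{j>n}|\psi_j|^2,\qquad\operatorname{Re}\langle\psi_x(0),\psi(0)\rangle\ge c\sum_{j>n}|p_j||\psi_j|^2-Ch\mathcal D .$$
For $j<n$ we used $|p_j|^2/(1+\delta|p_j|)^2\le|p_j|/\delta$. For $j>n$ we used
$$|\Lambda_j|^2+\operatorname{Re}p_j^2=2(\operatorname{Im}\Lambda_j)^2+\operatorname{Re}(\Lambda_j^2+p_j^2)\lesssim1 .$$

By (A8), both $Rh\mathcal D/\delta$ and $h\mathcal D$ are at most $R^{-2}$. The term $R\sum_{j>n}|\psi_j|^2$ is absorbed on the left. The Cauchy–Schwarz inequality now gives
$$\|\psi_x\|_L^2+R\int_0^{3L/4}\!B+\sum_{j>n}|p_j||\psi_j|^2\lesssim R^{-2}+R^2\|F\|_{2L}^2 .\tag{A13}$$

We use this twice. With $L=2R$ and $\|F\|_{4R}\lesssim k$, it gives $\|\psi_x\|_{2R}\lesssim Rk$. Hence
$$\|v-\psi\|_{2R}=\delta\|Z\psi\|_{2R}\lesssim\mu,\qquad\|(v-\psi)_y\|_{2R}\lesssim k\mu^{1/2}.$$
The second bound follows from $\|g_y\|^2\le\|g\|\,\|g_{yy}\|$, which holds because $v-\psi$ vanishes on the walls.

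Apply the trace inequality $\|g(0)\|^2\lesssim R^{-1}\|g\|_R^2+\|g\|_R\|Zg\|_R$ to $g=\psi$ and to $g=Y\psi_y$. This yields
$$\delta\big(k^2\|\psi(0)\|^2+\|\psi_y(0)\|^2\big)\lesssim k^2(\delta/R+\mu^{1/2})\lesssim k^2\rho^{-4}.$$
So (A11) improves to $\|F\|_{2R}\lesssim k\rho^{-2}=R^{-2}$. Using (A13) with $L=R$, we conclude that
$$\|\psi_x\|_R^2+R\int_0^{3R/4}\!B+\sum_{j>n}|p_j||\psi_j|^2\lesssim R^{-2}.\tag{A14}$$

### 5. The vertical multiplier

Let $G(x)=\operatorname{Re}\langle\psi_x,2y\psi_y+\psi\rangle$. Integration by parts gives
$$2\|\psi_y\|^2=G'+Y(1+Y'^2)|\psi_y(x,Y)|^2-\operatorname{Re}\langle F,2y\psi_y+\psi\rangle .$$
Integrate against a function $\chi$ supported in $[0,3R/4]$, with $\chi=x$ on $[0,R/2]$, $0\le\chi\le x$ and $|\chi'|\lesssim1$.

Since $\chi Y\le|Y'|$, the wall term is at most $\int_0^{3R/4}B\lesssim R^{-3}$. By (A10), (A14) and the bound on $F$, the other terms are $O(k/R)$. Thus $\int\chi\|\psi_y\|^2\lesssim k/R$.

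The first identity in (A12) can be written as
$$EN=\|\psi_x\|^2+\|\psi_y\|^2+\operatorname{Re}\langle F,\psi\rangle-\tfrac12N'' .$$
Integrating against $\chi$ gives $E\int\chi N\lesssim k/R$. Therefore
$$\int_0^{R/2}xN(x)\,dx\lesssim h/\rho .\tag{A15}$$

Put $a=h\rho^{1/2}$, so that $2a\le R/2$. By (A15), some $x_0\in(a,2a)$ has $N(x_0)\lesssim1/(\rho R)$. For $0\le x\le2a$, extending $\psi$ by zero above the arc, we get
$$N(x)\lesssim N(x_0)+a\|\psi_x\|_R^2\lesssim\rho^{-1/2}/R .$$
Combining this with (A15) on $x>a$ gives
$$\|\psi\|_{R/2}^2\lesssim\rho^{-1},\qquad R|\psi_n|^2\le RN(0)\lesssim\rho^{-1/2}.$$
Since $\|v-\psi\|_{2R}\lesssim\mu$, the part $x>0$ of $\mathcal M(R/2)$ is $O(\rho^{-1})$.

For the part $x<0$ we use (A4). Its first and third terms are $O(\rho^{-9})$ by (A8). Its second term is $O(\rho^{-1/2})$, because $v_n=\psi_n+\delta v_n'$. For the last term, (A14) gives
$$\sum_{j>n}\frac{|v_j|^2}{|p_j|}\lesssim h^2\sum_{j>n}|p_j||\psi_j|^2\lesssim\rho^{-2}.$$
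Hence $\mathcal M(R/2)\lesssim\rho^{-1/2}$. This proves (A7), and with it Lemma 1. ∎
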